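\documentclass[english,leqno,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\W}{{\mathcal W}_2}
\newcommand{\AW}{{\mathcal{AW}}_2}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\one}{{\mathbf 1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exple}[thm]{Example}
\newtheorem*{assumption*}{Assumption (H)}
\numberwithin{equation}{section}
\begin{document}

\title{Exact approximation rate in adapted Wasserstein distance of discrete-time processes by finitely many deterministic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

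\begin{abstract}
We study how well the law of an $\R^d$-valued process with $T$ time steps can be approximated, in quadratic adapted (or nested) Wasserstein distance, by a measure carried by $N$ paths, that is by a scenario tree with $N$ leaves. We prove the counterpart of Zador's theorem for this distance. If the transition kernels have densities and are Lipschitz functions of the past, and if some moment of order larger than $2$ is finite, then $N^{1/(dT)}$ times the minimal error has a positive and finite limit, which we compute by a backward recursion. The densities are only assumed to be measurable. For real-valued processes the limit is explicit for every $T$. We then also find the limit when the paths have equal weights, which extends to any number of periods the order one formula known for deterministic empirical measures on the line. The usual trees, built by quantizing each kernel optimally, can miss these limits by an arbitrarily large factor.

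\bigskip
\noindent{\bf Keywords:} deterministic empirical measures, quantization, adapted Wasserstein distance, scenario trees, rate of convergence.

\bigskip
\noindent{{\bf AMS Subject Classification (2020):} \it 49Q22, 60-08, 90C15}
\end{abstract}

\section*{Introduction}

Let $d,T\ge 1$, $D=dT$, and let $\mu$ be the law of a square integrable process $X=(X_1,\dots,X_T)$ with $X_t\in\R^d$. For $x\in\R^{d(t-1)}$, we write $\mu_x$ for the conditional law of $X_t$ given $X_{1:t-1}=x$. A coupling $(X,Y)$ of $\mu$ with another such law $\nu$ is \emph{bicausal} if, for each $t$, conditionally on $(X_{1:t-1},Y_{1:t-1})$, the laws of $X_t$ and $Y_t$ are $\mu_{X_{1:t-1}}$ and $\nu_{Y_{1:t-1}}$. The adapted Wasserstein distance $\AW(\mu,\nu)$ is the infimum of $\E[|X-Y|^2]^{1/2}$ over these couplings. Our subject is the behaviour as $N\to\infty$ of
\begin{equation}\label{pb}
q_N(\mu)=\inf\big\{\AW(\mu,\nu):\ \#\,{\rm supp}\,\nu\le N\big\},\qquad
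e_N(\mu)=\inf_{y^1,\dots,y^N\in\R^D}\AW\Big(\mu,\frac1N\sum_{i=1}^N\delta_{y^i}\Big).
\end{equation}
The ordinary Wasserstein distance $\W$ does not control optimal stopping or stochastic control problems, because it ignores the dates at which information is revealed. The distance $\AW$ does so under suitable Lipschitz and convexity conditions, and for this reason it is used to assess the scenario trees on which such problems are solved \cite{PP12,BBP}.

When $T=1$, $\AW=\W$. The limit of $N^{1/d}q_N(\mu)$ is then given by Zador's theorem (Theorem 6.2 \cite{GL}). For equal weights on the line, Xu and Berger prove that $N^2e_N^2(\mu)\to\frac1{12}\int f^{-2}d\mu$ when $\mu$ has a density $f$ and an absolutely continuous quantile function (Theorem 5.15 \cite{XB}). Bencheikh and Jourdain \cite{BJ} look for necessary and sufficient conditions for each order of convergence, and characterize the orders below $1/2$ by the tails of $\mu$. Equal weights in higher dimension are studied in \cite{Ch,Q}.

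Much less is known when $T\ge2$. The standard construction replaces, at each node of the tree, the kernel by its optimal quantizer \cite{MP}. Pflug and Pichler \cite{PP26} optimize the branching numbers in the resulting upper bound and obtain the order $1/D$ for Lipschitz kernels whose quantization coefficients are uniformly bounded. This order cannot be improved, since $\AW\ge\W$. The numerical results of \cite{TF} indicate that the trees themselves can be improved. Related rates are obtained in \cite{BBBW} for statistical estimation and in \cite{HY} in continuous time. To our knowledge, neither the existence nor the value of a limit for $N^{1/D}q_N(\mu)$ or $N^{1/D}e_N(\mu)$ was known. We obtain both under the following assumption, which covers for instance Euler schemes with Lipschitz coefficients and invertible diffusion matrix.

\begin{assumption*}
For $1\le t\le T$ and $x\in\R^{d(t-1)}$, the kernel $\mu_x$ has a density $f_t(x,\cdot)$, where $f_t$ is Borel. There is $L<\infty$ such that $\W(\mu_x,\mu_{x'})\le L|x-x'|$ for all $x,x'\in\R^{d(t-1)}$.
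\end{assumption*}

The limits involve two ingredients which are absent when $T=1$. First, an error made at time $t$ displaces the whole future of the process, and this has a cost of the same order as the error itself. It is measured by symmetric $dt\times dt$ matrices $M_t(x_{1:t})$. Set $P_t\varphi(x)=\int\varphi\,d\mu_x$, $M_T={\rm Id}$, and, for $2\le t\le T$ and $x,\delta\in\R^{d(t-1)}$,
\begin{align}
{\cal V}_t(x,\delta)&=\Big\{w\in L^2(\mu_x;\R^d):\ \int\nabla\varphi\cdot w\,d\mu_x=\nabla P_t\varphi(x)\cdot\delta\ \mbox{ for all }\varphi\in C_c^\infty(\R^d)\Big\},\notag\\
M_{t-1}(x)[\delta]&=\min_{w\in{\cal V}_t(x,\delta)}\int M_t(x,y)[(\delta,w(y))]\,\mu_x(dy).\label{riccati}
\end{align}
Here $M[\delta]=\delta^\top M\delta$. The elements of ${\cal V}_t(x,\delta)$ are the velocity fields which move $\mu_x$ as $x$ moves in the direction $\delta$. We denote by $g_t(x_{1:t})$ the last diagonal $d\times d$ block of $M_t(x_{1:t})$.

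Second, the price of a node depends on its probability, since the size of its subtree does. With ${\cal U}$ the uniform law on $[0,1]^d$, this brings in the constants
\begin{equation}\label{defG}
G_\alpha=\frac1d\inf\Big(\sum_ip_i^\alpha\Big)^{\frac{2}{d(1-\alpha)}}\W^2\Big({\cal U},\sum_ip_i\delta_{y_i}\Big),\qquad
\alpha_t=\frac{d(T-t)}{d(T-t)+2},\qquad \bar G=\prod_{t=1}^TG_{\alpha_t}^{1/T},
\end{equation}
where $\alpha\in[0,1)$ and the infimum is over finitely supported probability measures with weights $p_i>0$. The constant $G_0$ is Zador's, and the others were introduced by Bouchitt\'e, Jimenez and Mahadevan \cite{BJM}. They are all equal to $1/12$ when $d=1$.

Finally, for $b\in\{0,2\}$, we set $s_t=d(T-t)+b$ and define
\begin{equation}\label{defI}
I_T=1,\qquad I_{t-1}(x)=\bigg(\int\Big(\frac{I_t\det g_t}{f_t^2}(x,y)\Big)^{1/s_{t-1}}\mu_x(dy)\bigg)^{s_{t-1}},\qquad \I_b(\mu)=I_0\in(0,\infty].
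\end{equation}
Our main result, Theorem \ref{thmfree}, states that under (H) and a moment of order larger than $2$,
$$\lim_{N\to\infty}N^{2/D}q_N^2(\mu)=D\,\bar G\,\I_2(\mu)^{1/D}.$$
For $d=1$, Theorem \ref{thmequal} states that
$$\lim_{N\to\infty}N^{2/T}e_N^2(\mu)=\frac{T}{12}\,\I_0(\mu)^{1/T},$$
under a condition which reduces for $T=1$ to the sufficient condition for order one in Table 1 of \cite{BJ}. Table \ref{res} collects these results. We only treat the quadratic distance, and for equal weights with $d\ge2$ we only prove a lower bound.

In the first section, we justify \eqref{riccati} and show that the law of the future is differentiable with respect to the present. The second section deals with free weights. There, the lower bounds for both problems come from a submartingale attached to the rescaled errors of an arbitrary sequence of trees. The last section deals with equal weights. We borrow from \cite{BJM} the idea of recording rescaled cell sizes by a limit in law, from \cite{GLL} the Lagrangian form of the quantization problem, and from \cite{AGS} the description of velocities of curves of measures. An adapted version of the latter is developed in \cite{AKPR}.

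\begin{table}[!ht]\centering
\begin{tabular}{|c||c|c|}\hline
Weights & Necessary condition for order $1/D$ & Sufficient condition for the exact limit\\\hline\hline
free, $d\ge1$ & $\I_2(\mu)<\infty$ (Prop. \ref{proplow}) & $\E|X|^p<\infty$ for some $p>2$ (Thm. \ref{thmfree})\\\hline
equal, $d=1$ & $\I_0(\mu)<\infty$ (Prop. \ref{proplow}) & absolutely continuous conditional quantiles\\
 & & and $\sum_t\E[f_t^{-2}(X_{1:t})]<\infty$ (Thm. \ref{thmequal})\\\hline
equal, $d\ge2$ & $\I_0(\mu)<\infty$ (Prop. \ref{proplow}) & not treated\\\hline
\end{tabular}
\caption{Convergence of the minimal errors under Assumption (H).}\label{res}
\end{table}

\noindent{\bf Notation:}
\begin{itemize}
\item We write $x_{s:t}=(x_s,\dots,x_t)$, and $\|\cdot\|$ for the $L^2$ norm of a random vector. The Euclidean norm and the Lebesgue measure are both denoted by $|\cdot|$.
\item For $T\ge2$ and $x\in\R^d$, $\mu^x$ is the law of $X_{2:T}$ given $X_1=x$, built from the kernels in (H).
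\item We set $a_t=1-\alpha_t$ and $K_t=I_t\prod_{r>t}G_{\alpha_r}^d$, so that $K_0^{1/D}=\bar G\,\I_b(\mu)^{1/D}$.
\item The letter $C$ denotes finite constants depending only on $d$, $T$, $L$ and the moment exponent $p$.
\end{itemize}

\section{Preliminary results}

We assume (H) from now on. We use three standard facts, for which we refer to \cite{PP12,BBLZ,BBP}.
\begin{itemize}
\item A coupling is bicausal if and only if, for each $t$, $Y_{1:t}$ is independent of $X$ given $X_{1:t}$ and $X_{1:t}$ is independent of $Y$ given $Y_{1:t}$.
\item If $(X,Z)$ and $(Z,Y)$ are bicausal and $X,Y$ are independent given $Z$, then $(X,Y)$ is bicausal. In particular $\AW$ satisfies the triangle inequality.
\item $\AW^2(\mu,\nu)$ is the infimum of $\int(|x-y|^2+\AW^2(\mu^x,\nu^y))\,\pi(dx,dy)$ over the couplings $\pi$ of the first marginals.
\end{itemize}
For a probability measure $\beta$ on $\R^d$, a point $c\in\R^d$ and a finitely supported law $\nu$ on $\R^{D-d}$, let
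$${\cal C}(\beta,c,\nu)=\int\big(|z-c|^2+\AW^2(\mu^z,\nu)\big)\,\beta(dz).$$
If the law of $X_1$ is a finite mixture $\sum_ip_i\beta_i$ and the points $c_i$ are distinct, the third fact gives
\begin{equation}\label{assemble}
\AW^2\Big(\mu,\sum_ip_i\,\delta_{c_i}\otimes\nu_i\Big)\le\sum_ip_i\,{\cal C}(\beta_i,c_i,\nu_i).
\end{equation}
Since ${\cal C}$ is continuous in $c$, we need not check that the $c_i$ are distinct when bounding the infima \eqref{pb}. Coupling the kernels optimally one after the other, we get $\AW(\mu^x,\mu^z)\le C|x-z|$. Therefore
\begin{equation}\label{crudecell}
{\cal C}(\beta,x,\nu)\le C\int|z-x|^2\beta(dz)+2\AW^2(\mu^x,\nu).
\end{equation}

\begin{lem}\label{lemM}
The recursion \eqref{riccati} defines, Lebesgue almost everywhere, Borel functions $M_t$ with ${\rm Id}\le M_t\le C\,{\rm Id}$. The minimum is attained at $w=W_t(x,\cdot)\delta$, where $W_t$ is a Borel matrix-valued function such that $\int|W_t(x,y)\delta|^2\mu_x(dy)\le C|\delta|^2$.
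\end{lem}
\begin{proof}
For $\varphi\in C_c^\infty(\R^d)$, the function $P_t\varphi$ is Lipschitz with constant $L\sup|\nabla\varphi|$. The test functions form a separable space for the norm $\sup|\nabla\varphi|$. By Rademacher's theorem, for a.e. $x$, all the functions $P_t\varphi$ are thus differentiable at $x$. Taylor's formula along an optimal coupling gives
$$|P_t\varphi(x+\delta)-P_t\varphi(x)|\le L|\delta|\,\|\nabla\varphi\|_{L^2(\mu_x)}+O(|\delta|^2).$$
By the Riesz representation theorem, ${\cal V}_t(x,\delta)$ contains an element with norm at most $L|\delta|$.

Suppose that ${\rm Id}\le M_t\le C\,{\rm Id}$. The pairs $(\delta,w)$ with $w\in{\cal V}_t(x,\delta)$ form a closed linear space, on which the integral in \eqref{riccati} is the square of an equivalent Hilbert norm. The minimizer is therefore unique and linear in $\delta$, and it satisfies
$$|\delta|^2+\|w\|^2_{L^2(\mu_x)}\le M_{t-1}(x)[\delta]\le C(1+L^2)|\delta|^2.$$
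If only the constraints given by the first $n$ terms of a dense sequence of test functions are imposed, the minimizer is obtained by finite-dimensional linear algebra and is Borel in $(x,y)$. It converges to $w$ in $L^2(\mu_x)$ as $n\to\infty$, which provides a Borel version of $W_t$.
\end{proof}

Each $\mu^x$ satisfies (H) with $T-1$ periods. By Fubini's theorem, for a.e. $x$, its quadratic forms are the restrictions of the $M_t(x,\cdot)$ to the vectors with vanishing first block. Hence
\begin{equation}\label{freeze}
\I_b(\mu^x)=I_1(x)\quad\mbox{for a.e. }x\in\R^d.
\end{equation}
The next proposition shows that $g_1$ measures the derivative of $x\mapsto(x,\mu^x)$. A function of $z=z_{2:T}$ with blocks indexed by $2,\dots,T$ is called \emph{adapted} if block $t$ only depends on $z_{2:t}$.

\begin{prop}\label{propdiff}
Let $T\ge2$. For a.e. $x\in\R^d$, there exist an adapted function $A$ with values in the $(D-d)\times d$ matrices and bicausal couplings $(Z,Z^\delta)$ of $\mu^x$ and $\mu^{x+\delta}$, $\delta\in\R^d$, such that
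$$|\delta|^2+\|A(Z)\delta\|^2=g_1(x)[\delta]\qquad\mbox{and}\qquad\|Z^\delta-Z-A(Z)\delta\|=o(|\delta|)\ \mbox{ as }\delta\to0.$$
\end{prop}
\begin{proof}
We begin with one time step. For $x,\delta\in\R^{d(t-1)}$, let $\omega_t(x,\delta)$ be the $\W$ distance between $\mu_{x+\delta}$ and the image of $\mu_x$ by $y\mapsto y+W_t(x,y)\delta$. We claim that
\begin{equation}\label{omega}
\omega_t(x,\delta)=o(|\delta|)\quad\mbox{as }\delta\to0,\mbox{ for a.e. }x.
\end{equation}
The function $\omega_t(x,\cdot)$ vanishes at $0$ and is $C$-Lipschitz. It is thus enough to consider $\delta=he$ with $h\to0+$ and $e$ fixed in a countable dense set of directions.

On almost every line $x+\R e$, the curve $s\mapsto\mu_{x+se}$ solves the continuity equation with velocity $W_t(x+se,\cdot)e$, and this velocity is bounded in $L^2(\mu_{x+se})$. On each bounded interval, the superposition principle (Theorem 8.2.1 \cite{AGS}) provides a process $\xi$ with absolutely continuous paths such that $\xi_s\sim\mu_{x+se}$ and $\dot\xi_s=W_t(x+se,\xi_s)e$ for a.e. $s$. Lebesgue's differentiation theorem for the $L^2$-valued function $s\mapsto\dot\xi_s$ gives, for a.e. $s$,
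$$\omega_t(x+se,he)\le\|\xi_{s+h}-\xi_s-h\dot\xi_s\|=o(h).$$
Fubini's theorem yields \eqref{omega}.

Now let $x\in\R^d$ and $Z\sim\mu^x$, and put $Z_1=x$. For a.e. $x$, the points $Z_{1:t}$ almost surely avoid the exceptional sets of Lemma \ref{lemM} and \eqref{omega}. Define $A_1={\rm Id}$ and $A_t=W_t(Z_{1:t})A_{1:t-1}$, where $A_{1:t-1}$ is the matrix with row blocks $A_1,\dots,A_{t-1}$. Let $A=A_{2:T}$. By \eqref{riccati}, $M_t(Z_{1:t})[A_{1:t}\delta]$ is a martingale. Comparing $t=1$ and $t=T$ gives the first assertion.

Set $Z_1^\delta=x+\delta$. Given the two pasts, with difference $\delta'=Z^\delta_{1:t-1}-Z_{1:t-1}$, draw $Z_t$ and $Z_t^\delta$ from their kernels in such a way that $Z_t+W_t(Z_{1:t})\delta'$ and $Z_t^\delta$ are optimally coupled. This coupling is bicausal. The remainders $r_t=Z_t^\delta-Z_t-A_t\delta$ satisfy $r_1=0$ and
$$\|r_t\|\le C\|r_{1:t-1}\|+\|\omega_t(Z_{1:t-1},A_{1:t-1}\delta)\|.$$
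The last term is $o(|\delta|)$, by \eqref{omega} and dominated convergence.
\end{proof}

We also need non-asymptotic bounds. When $d=1$, we denote by $F^{-1}$ the quantile function of $X_1$. If it is absolutely continuous, its derivative is $\chi=1/f_1\circ F^{-1}$ a.e., and for each interval $J\subset(0,1)$,
\begin{equation}\label{diam}
r_J^2\le|J|\int_J\chi^2(v)\,dv,\quad\mbox{where }r_J={\rm diam}\,F^{-1}(J).
\end{equation}

\begin{prop}\label{propcrude}
\begin{itemize}
\item[(i)] For $p>2$ and $n\ge1$, $q^2_{n^D}(\mu)\le Cn^{-2}\,\E[(1+|X|)^p]$.
\item[(ii)] If $d=1$ and all the kernels, including the law of $X_1$, have absolutely continuous quantile functions, then $e_N^2(\mu)\le CN^{-2/T}\sum_t\E[f_t^{-2}(X_{1:t})]$ for $N\ge1$.
\end{itemize}
\end{prop}
\begin{proof}
We argue by induction on $T$. For $T=1$, the same constructions apply without subtrees.

(i) The function $s\mapsto\int_0^s(1+|r|)^{-p/2}dr$ is bounded. Cutting its range into $n$ equal parts, for each coordinate, we split $\R^d$ into $n^d$ cells. Any two points $x,z$ in the same cell satisfy
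$$|x-z|^2\le Cn^{-2}(H(x)+H(z)),\quad\mbox{where }H(x)=\int(1+|(x,y)|)^p\mu^x(dy).$$
In each cell with positive probability, choose a point $x$ where $H$ is at most its conditional mean on the cell. Approximate $\mu^x$ with $n^{D-d}$ paths by the induction hypothesis, and apply \eqref{crudecell} and \eqref{assemble}.

(ii) Let $n=\lceil N^{1/T}\rceil$. Split $(0,1)$ into $n$ intervals $J$ whose lengths are multiples of $1/N$ and belong to $[\frac1{2n},\frac2n]$. This time we use
\begin{equation}\label{defH}
H(x)=\sum_{t\ge2}\E[f_t^{-2}(X_{1:t})\,|\,X_1=x].
\end{equation}
In each cell $F^{-1}(J)$, choose $x$ as above and approximate $\mu^x$ with $N|J|$ equally weighted paths. Since $(N|J|)^{-2/(T-1)}\le CN^{-2/T}$, the claim follows from \eqref{diam}, \eqref{crudecell} and \eqref{assemble}.
\end{proof}

The following observation will spare us some measurability checks. Let $(E_k)$ be an increasing sequence of arbitrary subsets of $\R^d$ whose union has full measure for the law of $X_1$. Outer measure is continuous from below, so Borel hulls $\hat E_k$ of these sets have probability tending to $1$. Each Borel subset of $\hat E_k$ with positive probability meets $E_k$.

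\section{The free weights case}

The next example shows that quantizing each kernel optimally does not produce asymptotically optimal trees.

\begin{exple}\label{exgraph}
Let $X_1$ and $U$ be independent and uniform on $[0,1]$, and let $X_2=\psi(X_1)+U$ with $\psi$ Lipschitz and $C^1$. Then $g_2=1$ and $g_1=1+\psi'^2$. Theorems \ref{thmfree} and \ref{thmequal} below give
$$Nq_N^2(\mu)\to\frac16\Big(\int_0^1(1+\psi'^2)^{1/4}\Big)^2,\qquad Ne_N^2(\mu)\to\frac16\int_0^1(1+\psi'^2)^{1/2}.$$
The stagewise optimal tree $\nu$ with branching numbers $n_1,n_2$ uses regular grids at both stages. Sending $x$ to a node $y$ of the first grid costs $(x-y)^2+(\psi(x)-\psi(y))^2+1/(12n_2^2)$. As $n_1\to\infty$, the first two terms add up to at least $(g_1(y)-o(1))\min(|x-y|,\frac1{2n_1})^2$, uniformly in $x,y\in[0,1]$. Each node receives the mass $1/n_1$, so that
$$n_1n_2\,\AW^2(\mu,\nu)\ge\frac{n_1n_2}{12}\Big(\frac{\int_0^1g_1-o(1)}{n_1^2}+\frac1{n_2^2}\Big)\ge\frac16\Big(\int_0^1(1+\psi'^2)\Big)^{1/2}-o(1).$$
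Suppose that $\psi$ increases from $0$ to $1$ on a subinterval with length $\varepsilon$ and is constant on each side of it. Then the two optimal limits are at most $1/3$, whereas the constant in the last bound is at least $1/(6\sqrt\varepsilon)$.
\end{exple}

We now prove the lower bounds for both problems. For $\lambda,\kappa>0$ and a positive definite $d\times d$ matrix $g$, let
\begin{equation}\label{defLambda}
\Lambda_t(\lambda,g,\kappa)=\min_{v>0}\Big(d\,G_{\alpha_t}(\det g)^{1/d}(v/\lambda)^{2/d}+\kappa v^{-a_t}\Big).
\end{equation}

\begin{prop}\label{proplow}
Under (H),
$$\liminf_{N\to\infty}N^{2/D}q_N^2(\mu)\ge D\,\bar G\,\I_2(\mu)^{1/D}\quad\mbox{and}\quad\liminf_{N\to\infty}N^{2/D}e_N^2(\mu)\ge D\,\bar G\,\I_0(\mu)^{1/D}.$$
\end{prop}
\begin{proof}
Let $b=2$ for free weights and $b=0$ for equal weights, and suppose that the corresponding lower limit $\gamma$ is finite. Along a subsequence, there are admissible laws $\nu$ and bicausal couplings $(X,Y)$, depending on $N$, with $N^{2/D}\E|X-Y|^2\to\gamma$. Let $h=\theta N^{-1/D}$, where $\theta>0$ is arbitrary if $b=2$ and $\theta=1$ if $b=0$.

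\smallskip\noindent\emph{Step 1: rescaling.} Let $\F_t=\sigma(X_{1:t},Y_{1:t})$ and $\bar X_t=\E[X_t|Y_{1:t}]$. By bicausality, $\bar X_t=\E[X_t|Y]$. We introduce the $\F_t$-measurable variables
$$\Delta_t^N=\frac{X_t-\bar X_t}{h},\qquad u_t^N=h^{-d}\,\nu_{Y_{1:t-1}}(\{Y_t\}).$$
We have $\limsup\E|\Delta^N|^2\le\gamma\theta^{-2}$. The product $u^N_1\cdots u^N_T$ equals $h^{-D}\nu(\{Y\})$. Its inverse has expectation at most $\theta^D$, and the product is at least $1$ if $b=0$.

Given $\F_{t-1}$, at most $1/(Rh^d)$ values of $Y_t$ satisfy $u_t^N\ge R$. Hence
$${\mathbb P}\big(u_t^N\ge R,\ |\Delta_t^N|\le k,\ f_t(X_{1:t})\le k\big)\le k(2k)^d/R,$$
and the $u^N$ are tight. Along a further subsequence, $(X,\Delta^N,u^N)$ converges in law to some $(X,\Delta,u)$. Writing $\Pi_t=u_1\cdots u_t$, we obtain
\begin{equation}\label{limitbounds}
\E|\Delta|^2\le\gamma\theta^{-2},\qquad\E[1/\Pi_T]\le\theta^D,\qquad\Pi_T\ge1\ \mbox{ if }b=0.
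\end{equation}
In particular $0<u_t<\infty$ a.s.

The law of $X$ is fixed and $\Delta^N$ is bounded in $L^2$. We may therefore pass to the limit in expectations of products of a bounded Borel function of $X$ and of a continuous function bounded by a multiple of $1+|\Delta^N|$. Indeed, the first factor can be approximated in $L^2(\mu)$ by bounded continuous functions.

Let $\G_t=\sigma(X_{1:t},\Delta_{1:t},u_{1:t})$ and $\HH_t=\G_{t-1}\vee\sigma(X_t)$. Given $\G_{t-1}$, the law of $X_t$ is still $\mu_{X_{1:t-1}}$. We set
$$m_t=\E[\Delta_t|\HH_t],\qquad\bar u_t=\E[u_t^{-a_t}|\HH_t]^{-1/a_t}\in[0,\infty).$$

\smallskip\noindent\emph{Step 2: the mean displacement is an admissible velocity.} Let $t\ge2$, $\varphi\in C_c^\infty(\R^d)$ and $\Phi=P_t\varphi$. A prime denotes the coordinates $1,\dots,t-1$, and all the remainders below are in $L^1$.

By bicausality, $\E[\varphi(X_t)|\F_{t-1}]=\Phi(X')$ and $\E[\varphi(\bar X_t)|\F_{t-1}]=\E[\varphi(\bar X_t)|Y']$. By Taylor's formula at $\bar X_t$, the latter equals $\E[\varphi(X_t)|Y']+O(h^2)$. Hence
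$$h\,\E[\nabla\varphi(X_t)\cdot\Delta_t^N|\F_{t-1}]=\Phi(X')-\E[\Phi(X')|Y']+O(h^2).$$
The function $\Phi$ is Lipschitz and a.s. differentiable at $X'$. By the Cauchy--Schwarz inequality,
$$\Phi(X')=\Phi(\bar X')+h\nabla\Phi(X')\cdot(\Delta^N)'+o(h).$$
For a bounded Lipschitz vector field $\Psi$, we have $\E[\Psi(\bar X')\cdot(\Delta^N)'|Y']=0$, so that $\E[\Psi(X')\cdot(\Delta^N)'|Y']=O(h)$. Approximating $\nabla\Phi$ by such fields in $L^2(\mu)$, we get $\E[\Phi(X')|Y']=\Phi(\bar X')+o(h)$. Therefore
$$\E[\nabla\varphi(X_t)\cdot\Delta_t^N|\F_{t-1}]-\nabla\Phi(X')\cdot(\Delta^N)'\to0.$$
In the limit, $\E[\nabla\varphi(X_t)\cdot m_t|\G_{t-1}]=\nabla P_t\varphi(X')\cdot\Delta'$. Using a dense sequence of test functions, we see that, given $\G_{t-1}$, the function of $X_t$ defined by $m_t$ belongs to ${\cal V}_t(X',\Delta')$. From now on $M_t,g_t,f_t,K_t$ are evaluated at $X_{1:t}$ unless stated otherwise. By \eqref{riccati},
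\begin{equation}\label{mean}
\E\big[M_t[(\Delta_{1:t-1},m_t)]\,\big|\,\G_{t-1}\big]\ge M_{t-1}[\Delta_{1:t-1}].
\end{equation}
This also holds for $t=1$, with $M_0=0$.

\smallskip\noindent\emph{Step 3: the fluctuation is a quantization error.} We claim that a.s., for all positive definite $g$,
\begin{equation}\label{fluct}
\E\big[g[\Delta_t-m_t]\,\big|\,\HH_t\big]\ge d\,G_{\alpha_t}(\det g)^{1/d}(\bar u_t/f_t)^{2/d}.
\end{equation}
By continuity it is enough to treat a fixed $g$. Applying $g^{1/2}$ to $X_t$ and $\bar X_t$, which divides the density by $(\det g)^{1/2}$, we may take $g={\rm Id}$. Write $a=a_t$.

Fix a dyadic cube $Q$, a vector $\zeta\in\R^d$ and $\lambda,\kappa,k,R>0$. Suppose that $\lambda\one_Q(z)dz$ is a finite sum of measures $\eta_j$ with masses $p_j>0$. Then, for any points $z_j$,
\begin{equation}\label{cube}
h^{-2}\sum_j\int|z-z_j|^2\eta_j(dz)+\kappa\sum_jp_j(p_j/h^d)^{-a}\ge\lambda|Q|\,\Lambda_t(\lambda,{\rm Id},\kappa).
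\end{equation}
Indeed, define $v$ by $\sum_jp_j(p_j/h^d)^{-a}=\lambda|Q|v^{-a}$. By \eqref{defG} and scaling, the first term is at least $\lambda|Q|\,d\,G_{\alpha_t}(v/\lambda)^{2/d}$.

We construct such a decomposition conditionally on $\F_{t-1}$. Let $\Omega^N=\{|\Delta_t^N|\le R,\ u_t^N\ge1/R\}$. For each value $y$ of $Y_t$ such that $\bar X_t\in Q$, take the law of $X_t$ on the event $\Omega^N\cap\{Y_t=y\}$, multiply it by $\one_Q\min(1,\lambda/f_t)$, and assign to it the point $\bar X_t+h\zeta$. Its mass is at most $h^du_t^N$, and it vanishes if $u_t^N<1/R$. The sum of these measures is at most $\lambda\one_Q(z)dz$, and the missing mass is at most
$$\int_Q|f_t(X',z)-\lambda|\,dz+\E\big[\one_Q(X_t)\big(\one_{(\Omega^N)^c}+\one_{Q^c}(\bar X_t)\big)\,\big|\,\F_{t-1}\big].$$
For small $h$, cut $Q$ into equal cubes with side in $[kh,2kh]$ and assign the missing mass in each of them to its center. These additional pieces contribute at most $dk^2$ times the missing mass to the first term of \eqref{cube}. Since $p\mapsto p^{1-a}$ is non-decreasing, they contribute at most $\kappa\lambda|Q|(\lambda k^d)^{-a}$ to the second term. For the same reason, the contribution of the first pieces to the left-hand side is at most
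$$\E\big[\one_Q(\bar X_t)\big(\one_{\Omega^N}|\Delta^N_t-\zeta|^2+\kappa\one_{\{u^N_t\ge1/R\}}(u^N_t)^{-a}\big)\,\big|\,\F_{t-1}\big].$$

Multiply the resulting inequality by a non-negative bounded continuous function of $(X,\Delta^N,u^N)_{1:t-1}$, take expectations and let $N\to\infty$. Recall that $\bar X_t-X_t\to0$ and that $X_t\notin\partial Q$ a.s. For $R$ outside a countable set, we obtain
$$\E[\one_Q(X_t)\Xi\,|\,\G_{t-1}]+dk^2\int_Q|f_t(X',z)-\lambda|\,dz\ge\lambda|Q|\big(\Lambda_t(\lambda,{\rm Id},\kappa)-\kappa(\lambda k^d)^{-a}\big),$$
where $\Omega=\{|\Delta_t|\le R,\ u_t\ge1/R\}$ and
$$\Xi=\one_\Omega|\Delta_t-\zeta|^2+\kappa\one_{\{u_t\ge1/R\}}u_t^{-a}+dk^2\one_{\Omega^c}.$$
Since $\Xi$ is bounded, differentiation along dyadic cubes gives, a.s.,
$$f_t\,\E[\Xi|\HH_t]+dk^2|f_t-\lambda|\ge\lambda\big(\Lambda_t(\lambda,{\rm Id},\kappa)-\kappa(\lambda k^d)^{-a}\big).$$
This holds simultaneously for a countable dense set of parameters. We successively let $R\to\infty$, $\lambda\to f_t$, $k\to\infty$ and $\zeta\to m_t$. If $\bar u_t>0$, we find that for all $\kappa>0$,
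$$\E[|\Delta_t-m_t|^2|\HH_t]+\kappa\bar u_t^{-a}\ge\Lambda_t(f_t,{\rm Id},\kappa).$$
Choosing $\kappa$ so that the minimum in \eqref{defLambda} is attained at $v=\bar u_t$ gives \eqref{fluct}. If $\bar u_t=0$, there is nothing to prove.

\smallskip\noindent\emph{Step 4: a submartingale.} With $\Pi_0=1$, let
$$V_t=M_t[\Delta_{1:t}]+s_t\big(K_t\Pi_t^{-2}\big)^{1/s_t},$$
the second term being omitted when $s_t=0$, that is when $b=0$ and $t=T$. Since $M_t$ and $\Delta_{1:t-1}$ are $\HH_t$-measurable,
$$\E\big[M_t[\Delta_{1:t}]\,\big|\,\HH_t\big]=M_t[(\Delta_{1:t-1},m_t)]+\E\big[g_t[\Delta_t-m_t]\,\big|\,\HH_t\big].$$
If $s_t>0$, then $2/s_t\ge a_t$, and Jensen's inequality gives $\E[u_t^{-2/s_t}|\HH_t]\ge\bar u_t^{-2/s_t}$. We use \eqref{fluct}, then the arithmetic-geometric mean inequality with weights $d$ and $s_t$, whose sum is $s_{t-1}$:
\begin{align*}
\E[V_t|\HH_t]-M_t[(\Delta_{1:t-1},m_t)]&\ge d\Big(\frac{G_{\alpha_t}^d\det g_t}{f_t^2}\,\bar u_t^2\Big)^{1/d}+s_t\Big(\frac{K_t}{\Pi_{t-1}^2\bar u_t^2}\Big)^{1/s_t}\\
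&\ge s_{t-1}\Big(\frac{G_{\alpha_t}^dK_t\det g_t}{f_t^2\,\Pi_{t-1}^2}\Big)^{1/s_{t-1}}.
\end{align*}
If $s_t=0$, the same final bound holds, because $K_T=1$ and $\bar u_T\ge1/\Pi_{T-1}$. By \eqref{mean} and \eqref{defI}, we conclude that $\E[V_t|\G_{t-1}]\ge V_{t-1}$. Hence $\E V_T\ge s_0K_0^{1/s_0}$.

If $b=0$, \eqref{limitbounds} now gives $\gamma\ge DK_0^{1/D}$. If $b=2$, it gives
$$\gamma\theta^{-2}+2\theta^D\ge(D+2)K_0^{1/(D+2)}\quad\mbox{for all }\theta>0.$$
Thus $K_0<\infty$, and the choice $\theta^D=K_0^{1/(D+2)}$ again yields $\gamma\ge DK_0^{1/D}$.
\end{proof}

The next theorem states that the first of these bounds is attained.

\begin{thm}\label{thmfree}
Assume (H) and $\E|X|^p<\infty$ for some $p>2$. Then $\I_2(\mu)<\infty$ and
$$\lim_{N\to\infty}N^{2/D}q_N^2(\mu)=D\,\bar G\,\I_2(\mu)^{1/D}.$$
\end{thm}

For $T=1$, the limit is $d\,G_0(\int f_1^{d/(d+2)})^{(d+2)/d}$, and the statement is Zador's theorem for absolutely continuous laws, with its usual moment condition.

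\begin{remark}
\begin{itemize}
\item Let $v_d$ be the volume of the unit ball. A measure with mass $m$ and density at most $1$ has second moment at least $\frac d{d+2}v_d^{-2/d}m^{1+2/d}$ about any point. With Jensen's inequality, this gives
$$\frac{1}{(d+2)v_d^{2/d}}\le G_\alpha\le G_0.$$
For $d=1$, both sides equal $1/12$. For $d=2$, they differ by less than $1\%$.
\item It is conjectured in \cite{BJM} that $G_\alpha$ does not depend on $\alpha$. Bourne and Cristoferi \cite{BC} prove that $G_\alpha=5/(36\sqrt3)$ for $d=2$ and $\alpha\le0.583$. The limit is thus also explicit for $d=T=2$.
\end{itemize}
\end{remark}

The proof of Theorem \ref{thmfree} relies on the following refinement of \eqref{crudecell}. It shows that the error within a cell and the error of its subtree add up in squares.

\begin{lem}\label{lemcell}
Let $T\ge2$. For a.e. $x\in\R^d$ and every $\varepsilon>0$, there is $r_0>0$ with the following property. Let $r\le r_0$, let $\beta$ be a probability measure with mean $c$ on the closed ball with center $x$ and radius $r$, and let $\nu$ be a finitely supported law on $\R^{D-d}$. Then some image $\nu'$ of $\nu$ by a one-to-one map satisfies
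$${\cal C}(\beta,c,\nu')\le\int g_1(x)[z-c]\,\beta(dz)+(1+\varepsilon)\AW^2(\mu^x,\nu)+\varepsilon r^2.$$
\end{lem}
\begin{proof}
Let $x$ and $A$ be as in Proposition \ref{propdiff}, and let $\tau\in(0,1)$. Choose an adapted Lipschitz function $\tilde A$ within $\tau$ of $A$ in $L^2(\mu^x)$. Then choose $r_0$ such that $r_0\,{\rm Lip}(\tilde A)\le\tau$ and $\|Z^\delta-Z-A(Z)\delta\|\le\tau|\delta|$ for $|\delta|\le r_0$.

Let $(Z,Y)$ be a bicausal coupling of $\mu^x$ and $\nu$ such that $e=\|Z-Y\|$ satisfies $e^2\le(1+\tau)\AW^2(\mu^x,\nu)$. Let $\nu'$ be the law of
$$Y'=Y+\tilde A(Y)(c-x).$$
For each $t$, $Y'_{2:t}$ is the image of $Y_{2:t}$ by the identity plus a strict contraction. So $Y$ and $Y'$ generate the same filtration.

For $z$ in the ball, take $Z^{z-x}$ independent of $Y$ given $Z$. Then $(Z^{z-x},Y')$ is a bicausal coupling of $\mu^z$ and $\nu'$, and
$$Z^{z-x}-Y'=\big[A(Z)(z-c)+Z-Y\big]+\big[Z^{z-x}-Z-A(Z)(z-x)\big]+\big(A(Z)-\tilde A(Y)\big)(c-x).$$
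The norm of the first term is at most $Cr+e$, and the sum of the norms of the other two is at most $\tau(2r+e)$. Hence
$$\AW^2(\mu^z,\nu')\le\|A(Z)(z-c)\|^2+2\E[(Z-Y)\cdot A(Z)(z-c)]+e^2+C\tau(r^2+e^2).$$
The cross term is linear in $z-c$, so its integral with respect to $\beta$ vanishes. We conclude by the identity in Proposition \ref{propdiff}, taking $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfree}]
Here $b=2$. Propositions \ref{propcrude} (i) and \ref{proplow} show that $\I_2(\mu)<\infty$ and give the lower bound. We prove the upper bound by induction on $T$, the case $T=1$ being Zador's theorem. Let $T\ge2$ and
$${\cal L}(\mu,\eta)=\min_{N\ge1}\big(q_N^2(\mu)+2\eta N\big),\qquad V=(D+2)K_0^{1/(D+2)}.$$
The main task is to show that, with $\eta=h^{D+2}$,
\begin{equation}\label{goal}
\limsup_{h\to0}h^{-2}{\cal L}(\mu,\eta)\le V.
\end{equation}
Fix $\varepsilon\in(0,1)$. Write $a=a_1=2/s_1$ and $\Theta=s_1K_1^{1/s_1}$.

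\smallskip\noindent\emph{The price of a subtree.} For almost every $x$ with respect to the law of $X_1$, the induction hypothesis and \eqref{freeze} give $q_n^2(\mu^x)\sim(s_1-2)(K_1(x)n^{-2})^{1/(s_1-2)}$. Optimizing over $n$, we get $\limsup_{\sigma\to0}\sigma^{-a}{\cal L}(\mu^x,\sigma)\le\Theta(x)\in(0,\infty)$. Since ${\cal L}(\mu^x,\sigma)/\sigma$ is non-increasing in $\sigma$, for $k$ large enough depending on $x$,
\begin{equation}\label{price}
{\cal L}(\mu^x,\sigma)<(1+\varepsilon)\Theta(x)\sigma^a+k\sigma\quad\mbox{for all }\sigma>0.
\end{equation}

\smallskip\noindent\emph{The cells of the first stage.} The equality case in the arithmetic-geometric mean inequality gives
$$\Lambda_1(f_1,g_1,\Theta)=(D+2)\big(G_{\alpha_1}^dK_1f_1^{-2}\det g_1\big)^{1/(D+2)},\quad\mbox{so that}\quad\int\Lambda_1(f_1,g_1,\Theta)f_1\,dx=V.$$
Up to a negligible set, split $\{f_1>0\}$ into countably many Borel sets on which $f_1$, $g_1$ and $\Theta$ have small relative oscillation. Keep finitely many of them and approximate each from inside. We obtain disjoint compact sets $S_j$, numbers $\lambda_j,\Theta_j$ and matrices $\mathsf g_j$ such that $f_1\le\lambda_j$, $\Theta\le\Theta_j$ and $g_1\le\mathsf g_j$ on $S_j$, and
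$$\sum_j\lambda_j|S_j|\,\Lambda_1(\lambda_j,\mathsf g_j,\Theta_j)\le V+\varepsilon,\qquad\E\big[(1+|X|)^p\one_{\{X_1\notin\bigcup S_j\}}\big]\le\varepsilon.$$

Choose a measure $\sum_ip_i\delta_{y_i}$ which attains the infimum defining $G_{\alpha_1}$ up to a factor $1+\varepsilon$. Its optimal coupling with ${\cal U}$ is induced by a partition of the unit cube. Let $v_j$ be the minimizer in $\Lambda_1(\lambda_j,\mathsf g_j,\Theta_j)$. Extend the partition periodically, and map it by the multiple of $\mathsf g_j^{-1/2}$ which gives each period the volume $h^d(v_j/\lambda_j)(\sum_ip_i^{1-a})^{1/a}$. For the constant density $\lambda_j$, the sum of the distortion measured by $\mathsf g_j$ and of $\Theta_j\eta^a\sum({\rm mass})^{1-a}$ is then at most $(1+\varepsilon)h^2\lambda_j\Lambda_1(\lambda_j,\mathsf g_j,\Theta_j)$ per unit volume. Here we used $\eta^ah^{-da}=h^2$.

We call cells the non-empty intersections of the pieces of the $j$-th partition with $S_j$. For some $R\ge1$ independent of $h$, and for small $h$, there are at most $Rh^{-d}$ cells and their diameters are at most $Rh$. For a cell $B$, let $p_B={\mathbb P}(X_1\in B)$. Cells with $p_B=0$ are always discarded. Let $\beta_B$ be the law of $X_1$ given $X_1\in B$, and let $c_B$ be its mean. Since $S_j$ is compact, the total volume of the periods which meet it tends to $|S_j|$. Hence, for small $h$,
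\begin{equation}\label{firststage}
\sum_j\sum_{B\subset S_j}\Big(p_B\int\mathsf g_j[z-c_B]\,\beta_B(dz)+\Theta_j\,p_B^{1-a}\eta^a\Big)\le(1+\varepsilon)(V+2\varepsilon)h^2.
\end{equation}
This remains true if the cells are replaced by Borel subsets.

\smallskip\noindent\emph{The subtrees.} Let $E_k$ be the set of points $x$ where \eqref{price} holds and where Lemma \ref{lemcell} holds with $\varepsilon/R^2$ in place of $\varepsilon$ and $r_0=1/k$. Fix $k$ such that $\E[(1+|X|)^p\one_{\{X_1\notin\hat E_k\}}]\le\varepsilon$, and intersect all the cells with $\hat E_k$. Each cell $B\subset S_j$ now contains a point $x_B\in E_k$. By \eqref{price} with $\sigma=\eta/p_B$, there is a law $\nu_B$ with $N_B$ atoms such that
$$p_B\,\AW^2(\mu^{x_B},\nu_B)+2\eta N_B\le(1+\varepsilon)\Theta_j\,p_B^{1-a}\eta^a+k\eta.$$
For $Rh\le1/k$, Lemma \ref{lemcell} provides laws $\nu'_B$, still with $N_B$ atoms. By \eqref{firststage},
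$$\sum_B\big(p_B\,{\cal C}(\beta_B,c_B,\nu'_B)+2\eta N_B\big)\le\big((1+\varepsilon)^3(V+2\varepsilon)+\varepsilon\big)h^2+2kR\,\eta h^{-d}.$$
The last term is $o(h^2)$ because $T\ge2$.

On the event where $X_1$ belongs to no cell, we apply Proposition \ref{propcrude} (i) to the conditional law of $X$, with $n=\lceil\varepsilon^{1/(D+2)}/h\rceil$. For small $h$, this adds at most
$$C\varepsilon n^{-2}+2\eta n^D\le C\varepsilon^{D/(D+2)}h^2.$$
Putting the pieces together by \eqref{assemble}, and letting $h\to0$ and then $\varepsilon\to0$, we obtain \eqref{goal}.

\smallskip\noindent\emph{Back to a prescribed number of paths.} Let $N_h$ attain ${\cal L}(\mu,h^{D+2})$. Since $q_N(\mu)>0$ for each $N$, we have $N_h\to\infty$ as $h\to0$. Set $z_h=h^DN_h$ and $\gamma_h=N_h^{2/D}q^2_{N_h}(\mu)$. Then $\liminf\gamma_h\ge DK_0^{1/D}$, while \eqref{goal} reads
$$\limsup_{h\to0}\big(\gamma_hz_h^{-2/D}+2z_h\big)\le V=\min_{z>0}\big(DK_0^{1/D}z^{-2/D}+2z\big).$$
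The function on the right tends to $\infty$ at $0$ and at $\infty$, and has a unique minimizer $z_*$. Hence $z_h\to z_*$ and $\gamma_h\to DK_0^{1/D}$.

Given $N$, define $h$ by $z_*h^{-D}=(1-\varepsilon)N$. Then $N_h\le N$ for large $N$. As $q_N(\mu)$ is non-increasing in $N$, we get $\limsup N^{2/D}q_N^2(\mu)\le(1-\varepsilon)^{-2/D}DK_0^{1/D}$. Letting $\varepsilon\to0$ ends the proof.
\end{proof}

\begin{exple}\label{exgauss}
Let $X=\Gamma\xi$, where $\xi$ is standard Gaussian in $\R^D$ and $\Gamma$ is invertible and block lower triangular. The kernels are translates of fixed Gaussian laws by linear functions $B_tx$. The constant field $B_t\delta$ belongs to ${\cal V}_t(x,\delta)$. Every other element has the same mean, because constant fields are $L^2(\mu_x)$ limits of gradients of test functions. By Jensen's inequality and backward induction, $M_t$ is constant and $W_t=B_t$. It follows that $\Gamma_{tt}^\top g_t\Gamma_{tt}=(\Gamma^\top\Gamma)_{tt}$. For $s>2$,
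$$\Big(\int f_t^{-2/s}(x,y)\mu_x(dy)\Big)^s=(2\pi)^d(\det\Gamma_{tt})^2(1-2/s)^{-ds/2},$$
and therefore
$$\lim_{N\to\infty}N^{2/D}q_N^2(\mu)=2\pi D\,\bar G\prod_{t=1}^T\Big(\det\big((\Gamma^\top\Gamma)_{tt}\big)^{1/d}\Big(1+\frac2{dt}\Big)^{1+dt/2}\Big)^{1/T}.$$
Zador's formula for $\W$ only involves $\det\Gamma$, that is the diagonal blocks. Here the whole block columns of $\Gamma$ appear. For the standard Gaussian random walk on the line, the limit is $\frac{\pi T}{6}\big(T!\prod_{t=1}^T(1+2/t)^{1+t/2}\big)^{1/T}$.
\end{exple}

\section{The equal weights case}

In Example \ref{exgauss} with $d\le2$, we have $\I_0(\mu)=\infty$, so that $N^{1/D}e_N(\mu)\to\infty$ by Proposition \ref{proplow}. As for $T=1$ \cite{XB,BJ}, moment conditions cannot ensure the order $1/T$ for equal weights on the line. The next theorem gives a condition which does, together with the limit.

\begin{thm}\label{thmequal}
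Let $d=1$ and assume (H). Suppose that all the kernels, including the law of $X_1$, have absolutely continuous quantile functions, and that $\sum_t\E[f_t^{-2}(X_{1:t})]<\infty$. Then $\I_0(\mu)<\infty$ and
$$\lim_{N\to\infty}N^{2/T}e_N^2(\mu)=\frac T{12}\,\I_0(\mu)^{1/T}.$$
\end{thm}
\begin{proof}
Here $b=0$. The finiteness and the lower bound follow from Propositions \ref{propcrude} (ii) and \ref{proplow}. We prove the upper bound by induction, the case $T=1$ being the result of Xu and Berger recalled in the introduction.

Let $T\ge2$, $m=T-1$ and $h=N^{-1/T}$, so that $Nh=h^{-m}$. Let $H$ be given by \eqref{defH}. For almost every $x$ with respect to the law of $X_1$, the induction hypothesis, \eqref{freeze} and Proposition \ref{propcrude} (ii) give
$$\lim_{n\to\infty}n^{2/m}e_n^2(\mu^x)=\Theta(x):=\frac m{12}I_1(x)^{1/m}\le CH(x).$$
In particular $\Theta\circ F^{-1}$ is integrable on $(0,1)$, as are $H\circ F^{-1}$ and $\chi^2$.

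Let $u$ be a positive step function on $(0,1)$. Round the endpoints of its steps to multiples of $1/N$, and cut each step into a suitable number of nearly equal parts. Since $h\to0$ and $Nh\to\infty$, we obtain in this way partitions of $(0,1)$ into intervals $J$ with the following properties, for large $N$:
\begin{itemize}
\item $N|J|$ is an integer and $h/R\le|J|\le Rh$, where $R$ only depends on $u$;
\item the interval $J(v)$ containing $v$ satisfies $|J(v)|/h\to u(v)$ for a.e. $v$.
\end{itemize}
Let $\beta_J$ be the image by $F^{-1}$ of the uniform law on $J$, and let $c_J$ be its mean. By \eqref{diam}, $\max_Jr_J\to0$ and $\sum_J|J|r_J^2\le R^2h^2\int_0^1\chi^2$.

Fix $\varepsilon\in(0,1)$. Let $E_k$ be the set of points $x$ where Lemma \ref{lemcell} holds with $r_0=1/k$ and where $e_n^2(\mu^x)<(1+\varepsilon)\Theta(x)n^{-2/m}$ for all $n\ge k$. By Lusin's theorem, for $k$ large enough there is a compact set $S\subset(0,1)$ such that $F^{-1}(S)\subset\hat E_k$, the restrictions of $g_1\circ F^{-1}$ and $\Theta\circ F^{-1}$ to $S$ are continuous, and
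$$\int_{(0,1)\setminus S}\big(\chi^2+H\circ F^{-1}\big)\,dv\le\varepsilon.$$

If $|J\cap S|=0$, we treat $J$ as in the proof of Proposition \ref{propcrude} (ii). These intervals contribute at most $CR^2\varepsilon h^2$ to \eqref{assemble}.

If $|J\cap S|>0$, we choose $x_J\in F^{-1}(J\cap S)\cap E_k$. For large $N$, we have $N|J|\ge k$ and $r_J\le1/k$. Lemma \ref{lemcell} then provides an empirical measure $\nu'_J$ of $N|J|$ paths such that
$$h^{-2}{\cal C}(\beta_J,c_J,\nu'_J)\le g_1(x_J)\frac{{\rm Var}(\beta_J)}{h^2}+(1+\varepsilon)^2\Theta(x_J)\Big(\frac{|J|}h\Big)^{-2/m}+\varepsilon\frac{r_J^2}{h^2}.$$
The law assembled from all the intervals is an empirical measure of $N$ paths.

We now let $N\to\infty$. For a.e. $v\in S$, the interval $J(v)$ is always of the second kind, and $g_1(x_{J(v)})$ and $\Theta(x_{J(v)})$ converge to their values at $F^{-1}(v)$. For $v\notin S$, the interval $J(v)$ is eventually of the first kind. The numbers $g_1(x_J)$ and $\Theta(x_J)$ are uniformly bounded. Since $F^{-1}$ is a.e. differentiable, $h^{-2}{\rm Var}(\beta_{J(v)})\to\chi^2(v)u^2(v)/12$ a.e. By \eqref{diam}, these functions are bounded by $R^2$ times the average of $\chi^2$ over $J(v)$, so they are uniformly integrable. Passing to the limit in \eqref{assemble} and then letting $\varepsilon\to0$, we obtain
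$$\limsup_{N\to\infty}N^{2/T}e_N^2(\mu)\le\int_0^1\Big(\frac1{12}\,\frac{g_1}{f_1^2}(F^{-1}(v))\,u^2(v)+\Theta(F^{-1}(v))\,u^{-2/m}(v)\Big)dv.$$
By dominated convergence, this extends to all measurable $u$ bounded away from $0$ and $\infty$. By truncation, it extends to the pointwise minimizer of the integrand. The minimal value of the integrand is $\frac T{12}(g_1I_1f_1^{-2})^{1/T}(F^{-1}(v))$, and its integral is $\frac T{12}\I_0(\mu)^{1/T}$.
\end{proof}

\end{document}
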